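\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Extremal functions for Stein--Weiss inequalities]{Existence and nonexistence of extremal functions for the Stein--Weiss inequalities on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters for which the $L^p\to L^q$ Stein--Weiss inequality with full weights on the Heisenberg group has an extremal function. One exists if and only if $p<q$ and the weight exponents avoid an open segment: $\alpha+\beta=0$, with $\alpha$ strictly between $0$ and $Q/q-Q/p'$. On this segment the best constant equals the unweighted Hardy--Littlewood--Sobolev constant. The same classification holds in Euclidean space. This corrects and completes a theorem of Chen, Lu and Tao, which asserts existence whenever $p<q$. For horizontal weights there is a different exceptional segment. We find it exactly on $\mathbb H^1$, and on $\Hn$ when $p'/q$ is $1$, at least $n+1$, or at most $1/(n+1)$. In the remaining cases we find one endpoint and give explicit bounds for the other.
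\end{abstract}

\maketitle

{\small {\bf Keywords:} Stein--Weiss inequalities; Heisenberg group; Extremal functions; Best constants; Kelvin transform.}

\section{Introduction}

Stein and Weiss \cite{SW} proved that
\begin{equation}\label{SW}
\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x|^{\alpha}|x-y|^{\lambda}|y|^{\beta}}\,dx\,dy\le C\|f\|_{q'}\|g\|_{p}
\end{equation}
under the following conditions, taken with $Q=m=N$:
\begin{equation}\label{par}
\begin{gathered}
1<p\le q<\infty,\qquad 0<\lambda<Q,\qquad \frac1q+\frac1{p'}=\frac{\lambda+\alpha+\beta}{Q},\\
\alpha+\beta\ge0,\qquad \alpha<\frac mq,\qquad \beta<\frac m{p'}.
\end{gathered}
\end{equation}
Note that $\alpha+\beta=0$ forces $p<q$. Using rearrangement, Lieb \cite{Lieb} showed that the best constant is attained when $p<q$ and $\alpha,\beta\ge0$, and he observed that attainment fails for $p=q$. For $p=2$ and $\alpha+\beta>0$, De N\'apoli, Drelichman and Salort \cite{DDS} obtained extremals in a range that allows one negative exponent.

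We now turn to the Heisenberg group $\Hn=\mathbb C^n\times\R$. Its product is
$$(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}(z\cdot\overline{z'})),$$
its dilations are $\delta_r(z,t)=(rz,r^2t)$, and its homogeneous dimension is $Q=2n+2$. For $u=(z,t)$ put $|u|=(|z|^4+t^2)^{1/4}$. Then $d(u,v)=|u^{-1}v|$ is a left-invariant metric \cite{Cygan}, whose balls we denote by $B(u,R)$. With $z_j=x_j+iy_j$, let
$$X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t,\qquad \Delta_H=\sum_{j=1}^n(X_j^2+Y_j^2),$$
and let $\nabla_H=(X_j,Y_j)_j$. On $\R^N$ we use the Euclidean distance and put $Q=N$. In both spaces we write $I_\lambda g(u)=\int d(u,v)^{-\lambda}g(v)\,dv$.

The unweighted case is the Hardy--Littlewood--Sobolev inequality. On $\Hn$ it is due to Folland and Stein \cite{FS}. Its extremals were shown to exist by Lieb \cite{Lieb} on $\R^N$ and by Han \cite{Han} on $\Hn$.

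\medskip
\noindent\textbf{Theorem A.} Let $1<p<q<\infty$ and $\lambda=Q/q+Q/p'$. On $\R^N$ and on $\Hn$, the norm $S=S_{p,q}$ of $I_\lambda:L^p\to L^q$ is finite and is attained.
\medskip

On $\Hn$ the extremals were classified for $q=p'$ by Frank and Lieb \cite{FL}. We will not need their form for any exponents. Han, Lu and Zhu \cite{HLZ} proved two weighted versions of the inequality.

\medskip
\noindent\textbf{Theorem B.} On $\Hn$, let either $\varrho(u)=|u|$ and $m=Q$ (full weights), or $\varrho(u)=|z|$ and $m=2n$ (horizontal weights). Under \eqref{par},
\begin{equation}\label{HSW}
\iint\frac{f(u)g(v)}{\varrho(u)^{\alpha}d(u,v)^{\lambda}\varrho(v)^{\beta}}\,du\,dv\le C_{\alpha,\beta}\|f\|_{q'}\|g\|_{p}
\end{equation}
with a finite constant.
\medskip

From now on $C_{\alpha,\beta}$ is the best constant. An \emph{extremal} is a pair of nonzero functions giving equality. We may take $f,g\ge0$ and $\|f\|_{q'}=\|g\|_p=1$.

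Beckner \cite{Beckner} showed that there is no extremal for horizontal weights when $p=q=2$ and $\alpha=\beta$. Chen, Lu and Tao \cite{CLT} stated that extremals exist for both kinds of weights, and for \eqref{SW}, whenever $p<q$. Our main result gives the exact range, which is smaller. Put
$$\alpha_*=\frac Qq-\frac Q{p'}.$$

\begin{theorem}\label{thm1}
Consider \eqref{HSW} with full weights, under \eqref{par}. An extremal exists if and only if $p<q$ and the following condition does \emph{not} hold:
\begin{equation}\label{exc}
\alpha+\beta=0\quad\text{and}\quad \alpha\text{ lies strictly between }0\text{ and }\alpha_*.
\end{equation}
Moreover, $C_{\alpha,-\alpha}=S$ if $\alpha(\alpha_*-\alpha)\ge0$, and $C_{\alpha,-\alpha}>S$ otherwise.
\end{theorem}

\begin{remark}\rm
The segment \eqref{exc} is nonempty whenever $p<q$ and $q\ne p'$. On it the conclusion of \cite[Theorem 1.1]{CLT} is false, as is that of \cite[Corollary 1.1]{HN} wherever its hypotheses meet \eqref{exc}. The proof in \cite{CLT} assumes $\alpha>0$ and, in its Case 2, applies \eqref{HSW} with the exponents $(0,\beta)$. This step requires $\beta\ge0$. We therefore also prove the existence part of Theorem \ref{thm1} in full.
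\end{remark}

\begin{theorem}\label{thm2}
Theorem \ref{thm1} holds for the Euclidean inequality \eqref{SW}, with $Q=N$, for every $N\ge1$.
\end{theorem}

For example, let $N\ge5$, $\lambda=N-2$ and $p=2$, so that $\alpha_*=-2$. Then the Rellich--Sobolev inequality
$$\||x|^\beta\phi\|_{2N/(N-4)}\le C\||x|^\beta\Delta\phi\|_2,\qquad \phi\in C_c^\infty(\R^N),$$
holds for all $0\le\beta\le2$ with the sharp constant of the case $\beta=0$. Extremals for this family were studied by Caldiroli and Musina \cite{CM}. A similar loss of extremals for first order inequalities was found by Catrina and Wang \cite{CW}.

For horizontal weights the relevant number is
$$\alpha_0=\max\Big\{\frac mq-\frac Q{p'},\,0\Big\}.$$
Exchanging $f$ and $g$ exchanges $(q,\alpha)$ with $(p',\beta)$, so it is enough to state the result for $q\le p'$.

\begin{theorem}\label{thm3}
Consider \eqref{HSW} with horizontal weights, under \eqref{par}, and let $q\le p'$.

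{\rm(i)} If $p=q$, there is no extremal. If $p<q$, and $\alpha+\beta>0$ or $q=p'$, an extremal exists.

{\rm(ii)} Let $\alpha+\beta=0$ and $q<p'$. There is $\alpha_c\ge\alpha_0$ such that $C_{\alpha,-\alpha}=S$ for $0\le\alpha\le\alpha_c$ and $C_{\alpha,-\alpha}>S$ otherwise. An extremal exists if $\alpha\le0$ or $\alpha>\alpha_c$. None exists if $0<\alpha<\alpha_c$ or $0<\alpha\le\alpha_0$.

{\rm(iii)} In case {\rm(ii)}, if $n=1$ or $p'\ge(n+1)q$, then $\alpha_c=\alpha_0$. Thus extremals fail to exist exactly when $0<\alpha\le\alpha_0$. Otherwise $\alpha_0\le\alpha_c\le\frac{n-1}{n}\alpha_*$.
\end{theorem}

For instance, take $n=1$, $\lambda=2$, $p=10/9$, $q=5/2$ and $\beta=-\alpha$. Extremals fail to exist exactly for $0<\alpha<6/5$ with full weights, and exactly for $0<\alpha\le2/5$ with horizontal weights. The Euclidean analogue is as follows.

\begin{theorem}\label{thm4}
Let $1\le m<N$, write $x=(x',x'')\in\R^m\times\R^{N-m}$, and consider \eqref{HSW} on $\R^N$ with $\varrho(x)=|x'|$, under \eqref{par} and with $q\le p'$. Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm3} hold. If $m\le2$ or $2p'\ge Nq$, then $\alpha_c=\alpha_0$. Otherwise $\alpha_0\le\alpha_c\le\frac{m-2}{N-2}\alpha_*$.
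\end{theorem}

Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} correct the existence statements of \cite[Theorems 1.3, 1.4 and 1.5]{CLT}. Theorems \ref{thm1} and \ref{thm2} leave no case open. In the last case of Theorems \ref{thm3} and \ref{thm4} we have not determined $\alpha_c$, nor whether an extremal exists at $\alpha_c$ if $\alpha_c>\alpha_0$.

The existence proof uses known ideas: a threshold for compactness as in Lions \cite{Lions}, a refined inequality to obtain a nonzero weak limit as in \cite{FL,DDS}, and the missing mass argument of \cite{Lieb,BL}. The exact range comes from two further observations. First, $C_{\alpha,-\alpha}$ is convex in $\alpha$, and the Kelvin transform makes it symmetric about $\alpha_*/2$. Second, the weights that do not increase the constant $S$ form a convex cone, and horizontal weights can be built inside this cone from translates of a full weight.

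\section{The Proof of Theorem \ref{thm1}}

This section also proves Theorem \ref{thm2}. The lemmas apply to all four choices of space and $\varrho$ above. In each of them
\begin{equation}\label{geo}
|\varrho(u)-\varrho(v)|\le d(u,v),\qquad \big|\{v\in B(u,R):\varrho(v)<s\}\big|\lesssim s^mR^{Q-m}.
\end{equation}
The inequality \eqref{HSW} is invariant under dilations and under translations by the subgroup $Z=\{\varrho=0\}$. These maps move any point outside $Z$ to a point with $\varrho(u)=|u|=1$.

Let $T$ be the operator with kernel $K(u,v)=\varrho(u)^{-\alpha}d(u,v)^{-\lambda}\varrho(v)^{-\beta}$. Then $C_{\alpha,\beta}$ is the norm of $T:L^p\to L^q$. The adjoint $T^*:L^{q'}\to L^{p'}$ is an operator of the same kind. For $p<q$, set $S_0=S$ if $\alpha+\beta=0$, and $S_0=0$ if $\alpha+\beta>0$. For $g\ge0$ put
$$M_R(g)=\sup_{u\notin Z}\ \varrho(u)^{-Q/p'}\int_{B(u,R\varrho(u))}g\ \le\ C_R\|g\|_p.$$

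\begin{lemma}\label{refined}
Let $p<q$. For every $\ep>0$ there are $R$ and $C_\ep$ such that, for all $g\ge0$,
$$\|Tg\|_q\le(S_0+\ep)\|g\|_p+C_\ep M_R(g)^{1-p/q}\|g\|_p^{p/q}.$$
In particular $T$ is bounded.
\end{lemma}

\begin{proof}
Write $d=d(u,v)$ and $\Lambda=\lambda+\alpha+\beta=Q/q+Q/p'$, and let $0<\delta<1$. Where $d<\delta\varrho(u)$, \eqref{geo} gives
$$K\le(1-\delta)^{-|\beta|}\delta^{\alpha+\beta}d^{-\Lambda}.$$
By Theorem A, we can fix $\delta$ so that this part of $T$ has norm at most $S_0+\ep/2$.

Elsewhere $\varrho(u),\varrho(v)\le2d/\delta$. Up to a null set, this region is covered by the sets $E_{kl}$ with integers $k,l\ge-k_0(\delta)$. Here $E_{kl}$ consists of the pairs $(u,v)$ such that, for some $j\in\mathbb Z$,
$$2^{-j}d,\quad 2^{k-j}\varrho(u),\quad 2^{l-j}\varrho(v)\quad\text{all lie in }[1,2).$$
For fixed $k$ and $l$, either $u$ or $v$ determines $j$. Let $T_{kl}$ have kernel $K\chi_{E_{kl}}$, and put $G(u)=\int\chi_{E_{kl}}(u,v)g(v)^p\,dv\le\|g\|_p^p$.

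On $E_{kl}$ we have $K\lesssim2^{k\alpha+l\beta-j\Lambda}$. By \eqref{geo}, the section of $E_{kl}$ at a given $u$ has measure $\lesssim2^{jQ-lm}$, and the section at a given $v$ has measure $\lesssim2^{jQ-km}$. With $j=j(u)$, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{piece}
\begin{gathered}
T_{kl}g(u)\lesssim2^{k\alpha-l(m/p'-\beta)}\,2^{-jQ/q}G(u)^{1/p},\\
\int2^{-jQ}G(u)\,du\lesssim2^{-km}\|g\|_p^p.
\end{gathered}
\end{equation}
Hence $\|T_{kl}g\|_q\lesssim2^{-k(m/q-\alpha)-l(m/p'-\beta)}\|g\|_p$. These bounds are summable, so outside a finite set of pairs $(k,l)$ the norms add up to at most $\ep/2$.

Choose $R\ge2^{k+1}$ for all pairs in the finite set. For such a pair we also have $T_{kl}g(u)\le C_\ep2^{-jQ/q}M_R(g)$. Use this bound on $(T_{kl}g)^{q-p}$ and \eqref{piece} on $(T_{kl}g)^p$. The result is $\|T_{kl}g\|_q^q\le C_\ep M_R(g)^{q-p}\|g\|_p^p$.
\end{proof}

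\begin{lemma}\label{ae}
If $g_i\rightharpoonup g$ in $L^p$, then $Tg_i\to Tg$ a.e.\ along a subsequence.
\end{lemma}

\begin{proof}
Split the kernel at $d(u,v)=\eta$. We have $\beta p'<m$ and $(\lambda+\beta)p'=Q+(Q/q-\alpha)p'>Q$. So by \eqref{geo}, $K(u,\cdot)\chi_{\{d\ge\eta\}}\in L^{p'}$ for every $u\notin Z$, and this part of $Tg_i$ converges pointwise. On a compact set $E$ disjoint from $Z$, the other part has $L^1(E)$ norm at most $C_E\eta^{Q-\lambda}$ for small $\eta$, uniformly in $i$. Thus $Tg_i\to Tg$ in measure on every such $E$, which suffices.
\end{proof}

\begin{lemma}\label{exist}
If $p<q$ and $C_{\alpha,\beta}>S_0$, an extremal exists. In particular, one exists if $p<q$ and $\alpha+\beta>0$.
\end{lemma}

\begin{proof}
Write $C=C_{\alpha,\beta}$ and take $g_i\ge0$ with $\|g_i\|_p=1$ and $\|Tg_i\|_q\to C$. Lemma \ref{refined}, with $\ep<C-S_0$, shows that $M_R(g_i)$ stays away from $0$. After applying the symmetries we may assume that $\int_{B(0,R+1)}g_i\ge c>0$. Along a subsequence, $g_i\rightharpoonup g\ne0$ with $g\ge0$, and $Tg_i\to Tg$ a.e.

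Set $f_i=(Tg_i/\|Tg_i\|_q)^{q-1}$. These are unit vectors in $L^{q'}$. They converge a.e., and hence weakly, to $f=(Tg/C)^{q-1}\ne0$. Also $\|T^*f_i\|_{p'}\ge\int f_i\,Tg_i\to C$. By Lemma \ref{ae} we may assume that $T^*f_i\to T^*f$ a.e.

Let $a=\|f\|_{q'}^{q'}\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|f_i-f\|_{q'}^{q'}\to1-a$ and
$$C^{p'}=\|T^*f\|_{p'}^{p'}+\lim_i\|T^*(f_i-f)\|_{p'}^{p'}\le C^{p'}\big(a^{p'/q'}+(1-a)^{p'/q'}\big).$$
Since $p'>q'$, we get $a=1$ and $\|T^*f\|_{p'}=C$. So $(f,(T^*f)^{p'-1})$ is an extremal.
\end{proof}

\begin{lemma}\label{equal}
If $p=q$, there is no extremal.
\end{lemma}

\begin{proof}
Suppose that $(f,g)$ is a normalized extremal. Since $K>0$, the equality case of H\"older's inequality shows that $f,g>0$ a.e. Let $(f_1,g_1)$ be the normalized dilate of $(f,g)$ by the factor $2$. Put $F=(f^{p'}+f_1^{p'})^{1/p'}$ and $G=(g^p+g_1^p)^{1/p}$. Then $\|F\|_{p'}\|G\|_p=2$ and
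$$f(u)g(v)+f_1(u)g_1(v)\le F(u)G(v).$$
Integrating against $K$ shows that equality holds a.e. Hence $(f_1/f)^{p'}(u)=(g_1/g)^p(v)$ for a.e.\ $(u,v)$. So $g_1/g$ is constant, and $g_1=g$ by normalization. This gives $\int_{B(0,2R)}g^p=\int_{B(0,R)}g^p$ for every $R$, which is impossible.
\end{proof}

It remains to study $\beta=-\alpha$. Here $\lambda=Q/q+Q/p'$, and $\alpha$ ranges over $\mathcal I=(-m/p',m/q)$. A \emph{weight} is a measurable function that is positive and finite a.e. For a weight $W$ and $f,g\ge0$, put
$$J_W(f,g)=\iint f(u)\Big(\frac{W(u)}{W(v)}\Big)^{1/q}\frac{g(v)}{d(u,v)^\lambda}\,du\,dv.$$
The left side of \eqref{HSW} is $J_W$ with $W=\varrho^{-\alpha q}$, and we denote it by $J^\alpha$. Define
$$\Sigma=\{\alpha\in\mathcal I:C_{\alpha,-\alpha}=S\}.$$

\begin{lemma}\label{convex}
We have $C_{\alpha,-\alpha}\ge S$ on $\mathcal I$. The set $\Sigma$ is an interval, possibly a single point, which is closed in $\mathcal I$ and has $0$ as an endpoint. Extremals exist for $\alpha\notin\Sigma$, and do not exist at interior points of $\Sigma$.
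\end{lemma}

\begin{proof}
Fix $a\notin Z$ and normalized $f,g\ge0$. Let $f_\ep(u)=\ep^{-Q/q'}f(\delta_{1/\ep}(a^{-1}u))$ and $g_\ep(v)=\ep^{-Q/p}g(\delta_{1/\ep}(a^{-1}v))$. Then
$$J^\alpha(f_\ep,g_\ep)=\iint\Big(\frac{\varrho(a\,\delta_\ep v)}{\varrho(a\,\delta_\ep u)}\Big)^{\alpha}\frac{f(u)g(v)}{d(u,v)^\lambda}\,du\,dv.$$
Letting $\ep\to0$, Fatou's lemma gives $C_{\alpha,-\alpha}\ge J^0(f,g)$. Hence $C_{\alpha,-\alpha}\ge S$, and Lemma \ref{exist} gives existence outside $\Sigma$.

Since $\varrho(u)\ne\varrho(v)$ a.e., the function $\alpha\mapsto J^\alpha(f,g)$ is strictly convex. Thus $C_{\alpha,-\alpha}$ is a finite convex function on $\mathcal I$, and $\Sigma$ is a relatively closed interval containing $0$. If $\alpha\pm\eta\in\Sigma$ with $\eta>0$, then
$$J^\alpha(f,g)<\tfrac12\big(J^{\alpha-\eta}(f,g)+J^{\alpha+\eta}(f,g)\big)\le S,$$
so there is no extremal at $\alpha$. By Theorem A, $0$ is not an interior point.
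\end{proof}

Next we recall the inversion $\sigma$. On $\R^N$ it is $\sigma(x)=x/|x|^2$. On $\Hn$ it is
$$\sigma(z,t)=\Big(\frac z\zeta,\,-\frac t{|\zeta|^2}\Big),\qquad \zeta=|z|^2-it;$$
see Kor\'anyi \cite{Kor}. In both cases $\sigma$ is an involution, and
\begin{equation}\label{inv}
|\sigma u|=\frac1{|u|},\qquad d(\sigma u,\sigma v)=\frac{d(u,v)}{|u||v|},\qquad |\det D\sigma(u)|=|u|^{-2Q}.
\end{equation}
On $\Hn$ the first two identities follow from $d(u,v)^2=|\zeta+\overline{\zeta'}-2z\cdot\overline{z'}|$, because $\sigma$ sends $(z,\zeta)$ to $(z/\zeta,1/\zeta)$. The third follows from the second by comparing volumes of small balls.

\begin{lemma}\label{kelvin}
Put $f^*=|u|^{-2Q/q'}f\circ\sigma$, $g^*=|u|^{-2Q/p}g\circ\sigma$ and
$$W^*(u)=|u|^{-q\alpha_*}W(\sigma u).$$
Then $\|f^*\|_{q'}=\|f\|_{q'}$, $\|g^*\|_p=\|g\|_p$ and $J_W(f,g)=J_{W^*}(f^*,g^*)$.
\end{lemma}

\begin{proof}
The norms agree by \eqref{inv}. Replacing $u,v$ by $\sigma u,\sigma v$ in $J_W$ gives
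$$J_W(f,g)=\iint f^*(u)\,|u|^{\lambda-2Q/q}\Big(\frac{W(\sigma u)}{W(\sigma v)}\Big)^{1/q}|v|^{\lambda-2Q/p'}\frac{g^*(v)}{d(u,v)^\lambda}\,du\,dv.$$
Finally, $\lambda-2Q/q=-\alpha_*$ and $\lambda-2Q/p'=\alpha_*$.
\end{proof}

\emph{The Proof of Theorems \ref{thm1} and \ref{thm2}:}
By Lemmas \ref{exist} and \ref{equal}, we may assume that $\alpha+\beta=0$. If $W=|u|^{-\alpha q}$, then $W^*=|u|^{-(\alpha_*-\alpha)q}$. The reflection $\alpha\mapsto\alpha_*-\alpha$ maps $\mathcal I=(-Q/p',Q/q)$ onto itself. By Lemma \ref{kelvin}, it preserves both the best constant and the existence of extremals.

So $\Sigma$ is symmetric about $\alpha_*/2$. Since $0$ is an endpoint, $\Sigma$ is exactly the closed interval with endpoints $0$ and $\alpha_*$. An extremal exists at $0$ by Theorem A, and hence also at $\alpha_*$. Lemma \ref{convex} decides every other $\alpha$. \qed

\section{The Proof of Theorem \ref{thm3}}

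In this section $\varrho=|z|$ and $m=2n$. In Lemmas \ref{cone}--\ref{border} we assume $\alpha+\beta=0$ and $q<p'$, and we write
$$\theta=\frac{Qq}{p'}\in(0,Q),\qquad D=q\alpha_*=Q-\theta,\qquad b=\alpha q.$$
Then $\lambda q=Q+\theta$, and $\alpha\in\mathcal I$ means $-m\theta/Q<b<m$.

Call a weight $W$ \emph{neutral} if $J_W(f,g)\le S\|f\|_{q'}\|g\|_p$ for all $f,g\ge0$. Equivalently,
\begin{equation}\label{neutral}
\int W(I_\lambda h)^q\le S^q\Big(\int W^{p/q}h^p\Big)^{q/p}\qquad\text{for all }h\ge0.
\end{equation}
Thus $\alpha\in\Sigma$ if and only if $|z|^{-b}$ is neutral. Neutrality is preserved by left translations, dilations, isometric automorphisms and positive multiples. By Lemma \ref{kelvin} it is also preserved by $W\mapsto W^*$. In particular, $1^*=|u|^{-D}$ is neutral.

\begin{lemma}\label{cone}
Let $(W_a)$ be a measurable family of neutral weights and $\tau$ a $\sigma$-finite measure. If $W=\int W_a\,d\tau(a)$ is a weight, then it is neutral.
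\end{lemma}

\begin{proof}
By \eqref{neutral} and Minkowski's integral inequality in $L^{q/p}(d\tau)$,
\begin{equation}\label{mink}
\int W(I_\lambda h)^q\le S^q\int\Big(\int W_a^{p/q}h^p\Big)^{q/p}d\tau(a)\le S^q\Big(\int W^{p/q}h^p\Big)^{q/p}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lower}
If $\theta<m$, then $\alpha_0=(m-\theta)/q$ belongs to $\Sigma$, and there is no extremal at $\alpha_0$.
\end{lemma}

\begin{proof}
For $a\in Z$ let $W_a(u)=d(a,u)^{-D}$. Since $D>Q-m$, scaling gives
$$\int_ZW_a(u)\,da=c\,|z|^{-(m-\theta)},\qquad 0<c<\infty.$$
So $|z|^{-(m-\theta)}$ is neutral.

An extremal would give $h\ne0$ for which all terms in \eqref{mink} are finite and equal. By the equality case of Minkowski's inequality \cite[Theorem 2.4]{LL}, the functions $a\mapsto W_a(u)$ would be proportional to one another for a.e.\ $u$ with $h(u)>0$. But for $u=(z,t)$ with $z\ne0$, this function is continuous and has its only maximum at $a=(0,t)$. So $t$ would be constant a.e.\ on a set of positive measure, which is absurd.
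\end{proof}

To show that a weight is not neutral, we test it on an extremal of Theorem A. Fix a normalized extremal $(f,g)$ for that theorem, and define the probability measures $d\mu=f^{q'}du$ and $d\nu=g^pdu$. Equality in H\"older's inequality gives
\begin{equation}\label{EL}
(I_\lambda g)^q=S^qf^{q'},\qquad (I_\lambda f)^{p'}=S^{p'}g^p.
\end{equation}
Taking $h=g$ in \eqref{neutral} and using Jensen's inequality, we find that every neutral weight satisfies
\begin{equation}\label{test}
\int W\,d\mu\le\Big(\int W^{p/q}\,d\nu\Big)^{q/p}\le\int W\,d\nu.
\end{equation}

\begin{lemma}\label{moments}
We have $\int|u|^s\,d\mu<\infty$ for $0<s<\theta$, and $\int|u|^\theta\,d\nu<\infty$. Also $f^{q'}\ge c(1+|u|)^{-Q-\theta}$ for some $c>0$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{EL}, since $I_\lambda g\ge c(1+|u|)^{-\lambda}$.

Let $w=\min\{|u|,L\}$, so that $w(u)/w(v)\le\max\{1,|u|/|v|\}$. Theorem A and the inequality \eqref{HSW} with full weights then give, uniformly in $L$,
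\begin{align*}
\|w^{s/q}I_\lambda g\|_q&\le C\|w^{s/q}g\|_p&&\text{for }0<s/q<Q/p',\\
\|w^{s/p'}I_\lambda f\|_{p'}&\le C\|w^{s/p'}f\|_{q'}&&\text{for }0<s/p'<Q/q.
\end{align*}
Since $\theta<Qp'/q$, these bounds and \eqref{EL} imply
\begin{align}
\int w^s\,d\mu&\le C\Big(\int w^{sp/q}\,d\nu\Big)^{q/p}&&(0<s<\theta),\label{m1}\\
\int w^s\,d\nu&\le C\Big(\int w^{sq'/p'}\,d\mu\Big)^{p'/q'}\le C\int w^s\,d\mu&&(0<s\le\theta).\label{m2}
\end{align}
Split the right side of \eqref{m1} at $|u|=R$, and use H\"older's inequality and \eqref{m2}. For $s<\theta$ this gives
$$\int w^s\,d\mu\le CR^s+C\,\nu(\{|u|>R\})^{q/p-1}\int w^s\,d\mu.$$
For large $R$, independent of $L$, the last term can be absorbed. Letting $L\to\infty$ proves the first claim. The second follows from the first inequality in \eqref{m2} with $s=\theta$, because $\theta q'/p'<\theta$.
\end{proof}

\begin{lemma}\label{upper}
If $0<b<m$ and $|z|^{-b}$ is neutral, then $b\le m-\min\{\theta,2\}$.
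\end{lemma}

\begin{proof}
The function $H(y)=\int|z-y|^{-b}\,d(\nu-\mu)$ is locally integrable on $\R^m$. Apply \eqref{test} to the translates $|z-y|^{-b}$. Jensen's inequality is strict for them, so $H>0$ a.e.

Let $\Psi$ be the convolution of $|y|^{-b}$ with $e^{-|y|^2}$ on $\R^m$. It is smooth, even and bounded. Hence $|\Psi(z)-\Psi(0)|\le C|z|^s$ for $0<s\le2$. For $0<s<\min\{\theta,2\}$ and $R\ge1$, Lemma \ref{moments} gives
\begin{align*}
0<\int He^{-|y|^2}dy&\le\int He^{-|y|^2/R^2}dy\\
&=R^{m-b}\int\big(\Psi(z/R)-\Psi(0)\big)\,d(\nu-\mu)\le CR^{m-b-s}.
\end{align*}
Letting $R\to\infty$, we obtain $b\le m-s$.
\end{proof}

\begin{lemma}\label{super}
Let $\theta>2$, and let $W\in L^1+L^\infty$ be neutral. Then $\Delta_HW\le0$ on every open set where $W$ is smooth.
\end{lemma}

\begin{proof}
The number $A=\int|z|^2\,d(\mu-\nu)$ is finite by Lemma \ref{moments}.

\emph{Step 1.} Let $V$ be smooth, neutral, and bounded above and below by positive constants. We claim that
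\begin{equation}\label{claim}
A\,\Delta_HV(a)\le0,\quad\text{with strict inequality if }\nabla_HV(a)\ne0.
\end{equation}
We may assume that $a=0$ and $V(0)=1$. Regard $z$ as a real vector, and put
$$\xi=\nabla_zV(0),\qquad P(u)=\tfrac12D_z^2V(0)(z,z)+t\,\partial_tV(0).$$
Then $V(\delta_\ep u)=1+\ep\,\xi\cdot z+\ep^2P(u)+o(\ep^2)$ for each $u$. Moreover $|V(\delta_\ep u)-1-\ep\,\xi\cdot z|\le C\ep^2|u|^2$ for all $u$, and a similar bound holds for $V^{p/q}$. By dominated convergence,
\begin{align*}
\int V(\delta_\ep u)\,d\mu&=1+\int(\ep\,\xi\cdot z+\ep^2P)\,d\mu+o(\ep^2),\\
\Big(\int V(\delta_\ep u)^{p/q}d\nu\Big)^{q/p}&=1+\int(\ep\,\xi\cdot z+\ep^2P)\,d\nu\\
&\qquad-\ep^2\,\frac{q-p}{2q}\operatorname{Var}_\nu(\xi\cdot z)+o(\ep^2).
\end{align*}
Let $\Gamma$ be the finite group of isometric automorphisms generated by the permutations of the $z_j$, the maps $z_j\mapsto iz_j$, and $(z,t)\mapsto(\bar z,-t)$. Averaging over $\Gamma$ sends $\xi\cdot z$ to $0$, and $P$ to $\frac1{4n}\Delta_HV(0)|z|^2$. Apply the first inequality in \eqref{test} to $V(\gamma\delta_\ep u)$, average over $\gamma\in\Gamma$, and let $\ep\to0$. We get
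$$\frac A{4n}\Delta_HV(0)\le-\frac{q-p}{2q|\Gamma|}\sum_{\gamma\in\Gamma}\operatorname{Var}_\nu(\xi\cdot\gamma z).$$
Since $\nu$ has a density, the variances are positive when $\xi\ne0$. This proves \eqref{claim}.

\emph{Step 2.} Let $\phi_\eta\ge0$ be a smooth, compactly supported approximate identity, and put
$$V_\eta(u)=\eta+\int\phi_\eta(a)W(a^{-1}u)\,da.$$
By Lemma \ref{cone}, Step 1 applies to $V_\eta$. Where $W$ is smooth, $\nabla_HV_\eta\to\nabla_HW$ and $\Delta_HV_\eta\to\Delta_HW$ as $\eta\to0$.

First take $W=|u|^{-D}$. At the point $(e_1,0)$ we have $\nabla_HW\ne0$ and $\Delta_HW=D(2-\theta)<0$. So \eqref{claim} forces $A>0$. For a general $W$, \eqref{claim} now gives $\Delta_HV_\eta\le0$, and we let $\eta\to0$.
\end{proof}

We get a stronger conclusion by applying Lemma \ref{super} to a Kelvin transform of $|z|^{-b}$ than to $|z|^{-b}$ itself.

\begin{lemma}\label{second}
If $\theta>2$, then $\Sigma\subset[0,\frac{n-1}n\alpha_*]$.
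\end{lemma}

\begin{proof}
Since $\Sigma$ is an interval containing $0$, it suffices to consider $\alpha\in\Sigma$ with $b\ne0,D$. The weight $W_0=|z+e_1|^{-b}$ is neutral. With $\hat z=(z_2,\dots,z_n)$, so is
$$W=W_0^*=|\zeta|^{b-D/2}\big(|z_1+\zeta|^2+|\hat z|^2\big)^{-b/2}.$$
It is bounded on $\{|u|\ge2\}$, and
$$\int_{|u|<2}W\,du=\int_{|v|>1/2}|v|^{-Q-\theta}W_0(v)\,dv<\infty$$
because $-\theta<b<m$. So Lemma \ref{super} applies.

Let $s=b/D-1$ and $a=(se_1,0)$. At $a$ we have $\zeta=s^2\ne0$ and $z_1+\zeta=s(1+s)\ne0$, so $W$ is smooth and positive near $a$. Write
$$\log W=\Big(b-\frac D2\Big)\log|\zeta|-b\log|z_1+\zeta|-\frac b2\log\Big(1+\frac{|\hat z|^2}{|z_1+\zeta|^2}\Big).$$
If $F(z,\zeta)$ is holomorphic, then $X_jF=F_{z_j}+2\bar z_jF_\zeta$ and $Y_jF=iX_jF$, which gives $\Delta_HF=4nF_\zeta$. Applying this to the first two logarithms, we obtain
\begin{align*}
\Delta_H\log W(a)&=\frac{4n(b-D/2)}{s^2}-\frac{4nb}{s(1+s)}-\frac{2(n-1)b}{s^2(1+s)^2}\\
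&=\frac{2D}{s^2}\Big(n-\frac{(n-1)D}b\Big).
\end{align*}
Since $W\Delta_H\log W\le\Delta_HW\le0$ at $a$, it follows that $0<b\le\frac{n-1}nD$.
\end{proof}

\begin{lemma}\label{border}
If $n=1$ and $\theta=2$, then $\Sigma$ contains no negative number.
\end{lemma}

\begin{proof}
Otherwise $|z|^s$ is neutral for some $0<s<1$. By Lemma \ref{cone}, so is
$$M(z)=\frac1{2\pi}\int_0^{2\pi}|z-e^{i\varphi}|^s\,d\varphi.$$
This function is radial and subharmonic, and $M(z)=1+s^2|z|^2/4+O(|z|^4)$ near $0$. Hence $0\le M-1\le C|z|^2$. Applying \eqref{test} to $M(\ep z)$ gives
$$\int\ep^{-2}\big(M(\ep z)-1\big)\,d\mu\le C\int|z|^2\,d\nu<\infty.$$
By Fatou's lemma, $\int|z|^2\,d\mu<\infty$. This contradicts the lower bound $f^{q'}\ge c(1+|u|)^{-Q-2}$ of Lemma \ref{moments}.
\end{proof}

\emph{The Proof of Theorem \ref{thm3}:}
Lemmas \ref{exist} and \ref{equal} settle the case $\alpha+\beta>0$. Let $\alpha+\beta=0$.

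\emph{Case 1: $q=p'$.} Exchanging $f$ and $g$ shows that $\Sigma=-\Sigma$. By Lemma \ref{convex}, $\Sigma=\{0\}$. That lemma and Theorem A then give an extremal for every $\alpha$. This completes (i).

\emph{Case 2: $q<p'$.} We first check that $\Sigma$ contains no negative number. If $\theta<2n$, this holds because $\Sigma$ contains $\alpha_0>0$ and has $0$ as an endpoint. If $\theta>2$, it follows from Lemma \ref{second}. The only other possibility is $n=1$ and $\theta=2$, which is Lemma \ref{border}.

By Lemmas \ref{convex}, \ref{lower} and \ref{upper}, we now have $\Sigma=[0,\alpha_c]$ with
\begin{equation}\label{bounds}
\max\{m-\theta,0\}\le q\alpha_c\le\max\big\{m-\min\{\theta,2\},\,0\big\}.
\end{equation}
Part (ii) follows from Theorem A and Lemmas \ref{convex} and \ref{lower}. The two sides of \eqref{bounds} agree if $m=2$ or $\theta\le2$, that is, if $n=1$ or $p'\ge(n+1)q$. In the remaining case $\theta>2$, and Lemma \ref{second} gives the upper bound in (iii). \qed

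\section{The Proof of Theorem \ref{thm4}}

Section 2 already covers this setting, so part (i) follows as above. Let $\alpha+\beta=0$ and $q<p'$, and keep the notation $\theta$, $D$, $b$. Lemmas \ref{cone}--\ref{upper} hold with the same proofs, with $(x',x'')$ in place of $(z,t)$.

Suppose that $|x'|^{-b}$ is neutral. By Lemma \ref{cone}, so is its average over all rotations, which is a positive multiple of $|x|^{-b}$. Theorem \ref{thm2} then gives $b\ge0$. Hence $\Sigma=[0,\alpha_c]$, and both \eqref{bounds} and part (ii) hold. In particular $\alpha_c=\alpha_0$ if $m\le2$ or $\theta\le2$, and the latter condition is $2p'\ge Nq$.

It remains to treat $m\ge3$ and $\theta>2$. Lemma \ref{super} holds for the ordinary Laplacian. In its proof we replace $z$ by the whole variable $x$, omit $t$, and take for $\Gamma$ the signed permutations of the coordinates. The identity $\Delta|x|^{-D}=D(2-\theta)$ at $e_1$ is unchanged.

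Let $|x'|^{-b}$ be neutral with $b>0$ and $b\ne D$. Put $\hat x=(x_2,\dots,x_m)$ and
$$W=\big(|x'+e_1|^{-b}\big)^*=|x|^{2b-D}\big((x_1+|x|^2)^2+|\hat x|^2\big)^{-b/2}.$$
As in Lemma \ref{second}, $W$ is neutral and belongs to $L^1+L^\infty$. At the point $se_1$, with $s=b/D-1$, we compute
\begin{align*}
\Delta\log W&=\frac{(2b-D)(N-2)}{s^2}-\frac{2Nb}{s(1+s)}+\frac{b\big((1+2s)^2-(m-1)\big)}{s^2(1+s)^2}\\
&=\frac D{s^2}\Big(N-2-\frac{(m-2)D}b\Big).
\end{align*}
This cannot be positive, so $b\le\frac{m-2}{N-2}D$. Since $\Sigma$ is an interval, $b=D$ is excluded as well. Therefore $\alpha_c\le\frac{m-2}{N-2}\alpha_*$. \qed

\end{document}
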